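\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathcal{N}}

\title{Holographic c-Theorems without Lorentz or Translation Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study static holographic RG flows in Einstein gravity coupled to any matter that obeys the null energy condition. For flows on a periodic lattice of arbitrary strength we prove $\xi\,c_{IR}\le n_1\cdots n_{d-1}\,c_{UV}$. Here the $n_i\ge1$ are the indices of refraction, and $\xi=\langle\cos^d\vartheta\rangle>0$ is set by the angle at which a wavefront sent from the IR meets the boundary. For $d\ge3$ lattices can violate the known homogeneous bound, which has $\xi=1$, and the power $d$ cannot be lowered. For $d=2$ the homogeneous bound survives whenever the redshift factor is a good radial coordinate. We also extend the superpotential c-function of Einstein-scalar theory to finite density, and find the largest c-function of its kind. Finally, we obtain from the entanglement entropy of strips a bound and a monotonic function that do not require Lorentz invariance.
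\end{abstract}

\tableofcontents

\section{Introduction}

A c-theorem turns the idea that coarse graining removes degrees of freedom into an inequality between fixed points. The standard proofs, in field theory~\cite{Zam,KS} and in holography~\cite{GPPZ,FGPW}, use Poincar\'e invariance, and the inequality can fail without it~\cite{Swingle}. Matter at finite density or on a lattice has less symmetry, and one would like to know what remains of the theorem there. Holography offers many such flows, including boomerang flows~\cite{DGRS} and lattices whose metric depends on the boundary coordinates~\cite{HST,CLS}.

Cremonini, Li, Ritchie and Tang~\cite{CLRT} approached this question for homogeneous solutions of Einstein-Maxwell-scalar (EMD) theories. They proved that the index of refraction is monotonic. They also found a combination of superpotentials, $W+\frac1dW_A$, which is monotonic when the gauge field vanishes. It fails to be so for the Reissner-Nordstr\"om black brane. They asked which quantity should replace it, whether their results extend to richer matter, and whether the monotonic quantities have a meaning in terms of entanglement.

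For homogeneous metrics one general result is available. The null energy condition (NEC) gives a monotonic function~\cite{Sahakian,CD}, since developed as the thermal $a$-function~\cite{CKPS} and known also for anisotropic flows~\cite{GGP,CS}. Between two fixed points in $d$ boundary dimensions it gives
\begin{equation}\label{old}
c_{IR}\le n_1\cdots n_{d-1}\;c_{UV}\,,
\end{equation}
where $1/n_i$ are the principal speeds of light in the IR, in units of the UV speed. The recent covariant construction of~\cite{Jokela} also assumes translation invariance, and leaves general inhomogeneous flows for future work. The entropic proposals~\cite{CD,CG,Giat} are monotonic only under conditions on the geometry that go beyond the NEC.

In this paper we give up translation invariance and assume nothing about the matter except the NEC. Our main result is that for a static periodic flow \eqref{old} is replaced by
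\begin{equation}\label{main}
\xi\;c_{IR}\le n_1\cdots n_{d-1}\;c_{UV}\,,\qquad \xi=\langle\cos^d\vartheta\rangle\,,
\end{equation}
where $\vartheta$ is the angle of incidence at the boundary of a flash of light sent from the deep IR, and the average is over a unit cell. The new factor is necessary: for every $d\ge3$ we construct geometries which obey the NEC and violate \eqref{old}. In $d=2$ we prove that \eqref{old} holds unchanged if $g_{tt}$ has no critical points. We then return to homogeneous flows. There we find the extension of $W+\frac1dW_A$ to finite density, and two entropic statements that need no extra conditions on the flow.

The functional behind \eqref{main} is due to Sahakian~\cite{Sahakian}, who proved that it is monotonic along smooth shear-free congruences. Borghini and Fogagnolo~\cite{BF} treated shear and caustics, and obtained a Willmore inequality for static spacetimes obeying the NEC. They require infinity to be at infinite optical distance, which excludes an AdS boundary. We handle caustics by the same standard comparison argument. What is new in \eqref{main} is the evaluation at the AdS boundary, which produces $\xi$, together with the positivity and sharpness of this factor.

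Section~\ref{sec:setup} describes the geometries and the identities we need. The monotonic quantities and bounds are derived in Section~\ref{sec:main} and illustrated in Section~\ref{sec:ex}. Section~\ref{sec:break} constructs the lattices that violate \eqref{old}, with one integral deferred to Appendix~\ref{app}. Section~\ref{sec:sum} collects the results and their limitations.

\section{Holographic Setup}\label{sec:setup}

We work in $(d+1)$-dimensional Einstein gravity with coupling $\kappa^2$, where the NEC reads $\mathcal{R}_{\mu\nu}k^\mu k^\nu\ge0$ for null $k^\mu$. Throughout,
\begin{equation}
m\equiv d-1\,.
\end{equation}
The central charge of an AdS vacuum of radius $L$ is proportional to $L^m/\kappa^2$. We drop the constant and write $c_{UV}=L_{UV}^m$ and $c_{IR}=L_{IR}^m$.

\subsection{Homogeneous flows and superpotentials}\label{sec:hom}

The geometries of~\cite{CLRT} are
\begin{equation}\label{hommetric}
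ds^2=dr^2+e^{2A(r)}\left(-f(r)dt^2+d\vec x^{\,2}\right),
\end{equation}
with $f\to1$ and $\dot A\to1/L_{UV}$ as $r\to\infty$. On a solution the superpotentials~\cite{LPTV,CLRT} take the values
\begin{equation}
W=-2m\dot A\,,\qquad W_A=-2mh\,,\qquad h\equiv\frac{\dot f}{2f}\,.
\end{equation}
The NEC consists of a radial and a tangential condition,
\begin{equation}\label{nec}
\N_1\equiv h\dot A-\ddot A\ge0\,,\qquad \N_2\equiv\dot h+h(d\dot A+h)\ge0\,.
\end{equation}
As observed in~\cite{CD}, each is a total derivative. Setting
\begin{equation}\label{aq}
a=\frac{\sqrt f}{\dot A}\,,\qquad q=e^{dA}\sqrt f\,h\,,
\end{equation}
one has $\frac{d}{dr}(1/a)=-\N_1/\sqrt f$ and $\dot q=e^{dA}\sqrt f\,\N_2$. Hence $1/a\ge1/L_{UV}$, so $\dot A>0$, and both $a$ and $q$ are nondecreasing in $r$. The thermal $a$-function is $a^m$. In the coordinate $R=e^A$,
\begin{equation}\label{fR}
dr=\frac{a\,dR}{R\sqrt f}\,,\qquad \frac{df}{dR}=\frac{2aq}{R^{d+1}}\,.
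\end{equation}

We assume that $q\ge0$ at the IR end. At a regular horizon $q=\kappa^2Ts$, and $q\to0$ in an $AdS_{d+1}$, Lifshitz or $AdS_2$ throat. It follows that $q\ge0$ and $\dot f\ge0$ everywhere, for any matter. In EMD theories with $d\ge3$, the radially conserved charge of~\cite{CLRT} gives
\begin{equation}\label{qEMD}
q=\kappa^2(Ts+\rho A_t)\,,\qquad \hat q\equiv q(\infty)=\kappa^2(Ts+\mu\rho)=\kappa^2(\mathcal E+P)\,,
\end{equation}
where $s$, $\rho$ and $\mathcal E$ are the entropy, charge and energy densities, $\mu$ is the chemical potential and $P$ is the pressure.

\subsection{Lattice flows and the optical metric}

A general static metric can be written as
\begin{equation}
ds^2=-N^2dt^2+g=N^2(-dt^2+\tilde g)\,,
\end{equation}
where $\tilde g$ is the optical metric. Light rays are geodesics of $\tilde g$. Their optical length $\tau$ is the elapsed time, and $d\lambda=N^2d\tau$ defines an affine parameter. The NEC is the matrix inequality
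\begin{equation}\label{T}
\T_{ij}\equiv\mathcal R_{ij}+\frac{\mathcal R_{tt}}{N^2}\,g_{ij}
=\mathrm{Ric}(g)_{ij}-\frac{\nabla_i\nabla_jN}{N}+\frac{\nabla^2N}{N}\,g_{ij}\ \ge0\,.
\end{equation}

We take the geometry to be smooth and periodic in $\vec x$. A unit cell is then $(0,\infty)\times T^m$, and the boundary torus has volume $\V$. By a \emph{lattice flow} we mean such a geometry that obeys the NEC and has the following two ends.

\begin{itemize}
\item[(UV)] Near the boundary $\tilde g=dz^2+\gamma_z$, where $\gamma_z$ is $C^2$ up to $z=0$, with $\gamma_0=d\vec x^{\,2}$ and $\partial_z\gamma|_{z=0}=0$. The function $1/N$ is $C^1$ up to $z=0$, and $1/N=z/L_{UV}+o(z)$.
\item[(IR)] As $Z\to\infty$, $g$ and $\ln N$ approach those of
\begin{equation}
ds^2=\frac{L_{IR}^2}{Z^2}\left(-dt^2+dZ^2+G_{ij}dx^idx^j\right)
\end{equation}
uniformly and with two derivatives, measured in the AdS metric. The $x^i$ have the same periods as on the boundary, and the constant matrix $G$ has eigenvalues $n_1^2,\dots,n_m^2$.
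\end{itemize}

Nothing is assumed small in between. The $n_i$ are the indices of refraction of~\cite{GPR}; for \eqref{hommetric} they equal $1/\sqrt{f_{IR}}$. Condition (UV) makes the boundary totally geodesic in $\tilde g$. Reflecting across $z=0$ therefore gives a doubled space with a $C^2$ optical metric.

\subsection{Moving a cutoff surface}

A \emph{slice} $\Sigma$ is a closed spatial hypersurface separating the two ends. Let $\nu$ be its unit normal towards the UV, $H$ and $\sigma$ the trace and traceless part of its extrinsic curvature, and $D$ its intrinsic derivative, all with respect to $g$. Following~\cite{Sahakian}, define
\begin{equation}\label{I}
\I[\Sigma]=\int_\Sigma\Theta^m\,d\Sigma\,,\qquad\Theta=\frac{H}{mN}\,.
\end{equation}
For \eqref{hommetric} this is $\V/a^m$. Deep in the IR, slices of constant $Z$ or constant $N$ have $H\to m/L_{IR}$ and optical volume tending to $\V\sqrt{\det G}$. Thus
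\begin{equation}\label{IIR}
\I\ \to\ \V\,\frac{n_1\cdots n_m}{c_{IR}}\,.
\end{equation}

Now move the slice with normal velocity $\varphi=uN$ per unit of a parameter $\tau$. The standard variation formulas are
\[
\partial_\tau d\Sigma=\varphi H\,d\Sigma\,,\qquad
\partial_\tau H=-D^2\varphi-\varphi\Big(\frac{H^2}{m}+|\sigma|^2+\mathrm{Ric}(g)_{\nu\nu}\Big).
\]
From \eqref{T} we have $\T_{\nu\nu}=\mathrm{Ric}(g)_{\nu\nu}+(D^2N+H\partial_\nu N)/N$. The terms in $\partial_\nu N$ cancel in the variation of $\Theta$, leaving
\begin{equation}\label{dTheta}
m\,\partial_\tau\Theta=-\frac{D\cdot(N^2Du)}{N^2}-u\Big(\frac{H^2}{m}+|\sigma|^2+\T_{\nu\nu}\Big).
\end{equation}
In the variation of \eqref{I} the $H^2$ term cancels against the change of $d\Sigma$. After an integration by parts,
\begin{equation}\label{dI}
\frac{d\I}{d\tau}=\int_\Sigma\left[N^2\,Du\cdot D\Big(\frac{\Theta^{m-1}}{N^2}\Big)-u\,\Theta^{m-1}\left(|\sigma|^2+\T_{\nu\nu}\right)\right]d\Sigma\,.
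\end{equation}
The first term vanishes for homogeneous flows, but on a lattice it has no definite sign.

\section{Monotonic Quantities and Bounds}\label{sec:main}

There are two ways to remove the first term of \eqref{dI}. We can set $u=1$, so that the slices are wavefronts. In $d=2$ we can instead use slices of constant $N$. We take these in turn, and then discuss the index of refraction, the superpotentials and entanglement entropy.

\subsection{Wavefronts and a c-theorem for lattices}\label{sec:front}

Emit a flash towards the UV at $t=0$ from a slice $\Sigma$ with $\Theta>0$. Along the normal ray leaving $y\in\Sigma$, write the area element of the front as $R(y,\lambda)^m\,d\Sigma$. With a prime denoting $\partial_\lambda$, we have $\Theta=R'/R$. Equation \eqref{dTheta} with $u=1$ becomes Raychaudhuri's equation,
\begin{equation}\label{concave}
R''=-\frac{R}{mN^2}\left(|\sigma|^2+\T_{\nu\nu}\right)\le0\,.
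\end{equation}
The ray contributes $(R')^m\,d\Sigma$ to \eqref{I}.

On a lattice, rays cross, and they reach the boundary at different times. We therefore give each ray a weight as follows. While it is a shortest optical path from $\Sigma$, it has met no focal point, so $R>0$, and its weight is $\max(R',0)^m$. If it ceases to be shortest, its weight drops to zero. If it reaches the boundary while still shortest, it keeps its limiting weight. Let $\I(\tau)$ be the integral of the weights over $\Sigma$ at time $\tau$. By \eqref{concave} no weight ever increases, so
\begin{equation}\label{mono}
\I(0)=\I[\Sigma]\,,\qquad\I(\tau)\ \text{is nonincreasing}\,.
\end{equation}
The region between $\Sigma$ and the boundary is compact in $\tilde g$. Hence $\I(\tau)$ takes a final value $\I_{\rm fin}$ after a finite time, and we now compute it.

Let $\psi(x)$ be the optical distance from $\Sigma$ to the boundary point $x$, which is the time at which the flash is first seen there. In the doubled space there is a shortest geodesic from $\Sigma$ or its mirror image to $x$, and by reflection we may start it on $\Sigma$. It is nowhere tangent to the boundary, since a geodesic tangent to a totally geodesic surface stays inside it. It also cannot cross the boundary before $x$, since reflecting the remainder would give a shortest path with a corner. So every $x$ is reached by a shortest ray, at an angle $\vartheta<\pi/2$ from the normal.

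The function $\psi$ is 1-Lipschitz, hence differentiable almost everywhere. At such points the first variation of length identifies $\nabla\psi$ with the tangential velocity of any shortest ray. The ray is therefore unique, and
\begin{equation}
\sin\vartheta=|\nabla\psi|\,.
\end{equation}

Near the endpoint of a ray we have $dz/d\tau\to-\cos\vartheta$ and $N\simeq L_{UV}/z$. Thus
\[
\lambda\simeq\frac{L_{UV}^2}{z\cos\vartheta}\,,\qquad zR\to L_{UV}\tilde R\,,
\]
where $\tilde R^m d\Sigma$ is the optical area element of the front on arrival. That element is the projection of a boundary element orthogonally to the ray, so $\tilde R^md\Sigma=\cos\vartheta\,d^mx$. Since $R$ is concave, $\lim R'=\lim R/\lambda=\tilde R\cos\vartheta/L_{UV}$. The final weight of the ray is then
\begin{equation}
(\lim R')^m\,d\Sigma=\frac{\cos^d\vartheta}{c_{UV}}\,d^mx\,.
\end{equation}
The map $y\mapsto x$ is $C^1$ near each of these rays, and they cover almost every $x$ exactly once. Changing variables gives
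\begin{equation}\label{xi}
\I_{\rm fin}=\frac{\xi_\Sigma\,\V}{c_{UV}}\,,\qquad
\xi_\Sigma=\frac1\V\int_{T^m}\left(1-|\nabla\psi|^2\right)^{d/2}d^mx\,.
\end{equation}

We must check that $\xi_\Sigma$ does not tend to zero as $\Sigma$ recedes into the IR. Fix a collar $z\le z_*$ in which the sectional curvatures of $\tilde g$ are at least $-K_0^2$. Set $C=K_0\coth(K_0z_*)$, and let $\Sigma$ lie beyond the collar. On a shortest ray to $x$, take the point $o$ at distance $z_*$ before $x$. Then $\psi\le\mathrm{dist}(\Sigma,o)+\mathrm{dist}(o,\cdot)$, with equality at $x$. By the Hessian comparison theorem~\cite{Petersen}, the Hessian of the right hand side at $x$ is at most $C\tilde g$. Straight lines on the boundary are geodesics, so $\psi-\frac C2|\vec x|^2$ is concave.

Let $x_0$ be a minimum of $\psi$. Concavity gives $\psi(x)-\psi(x_0)\le\frac C2|x-x_0|^2$. Wherever $\nabla\psi$ exists, it also gives
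\[
\psi(x_0)\le\psi\Big(x-\frac{\nabla\psi}{C}\Big)\le\psi(x)-\frac{|\nabla\psi|^2}{2C}\,.
\]
Together these imply $|\nabla\psi|\le C|x-x_0|$, and so
\begin{equation}\label{xi0}
\xi_\Sigma\ \ge\ \xi_0\equiv\frac1\V\int_{T^m}\max\left(1-C^2|x-x_0|^2,\,0\right)^{d/2}d^mx\ >0\,.
\end{equation}
Here $|x-x_0|$ is the distance on the torus, so $\xi_0$ depends only on $C$ and the unit cell.

We now take for $\Sigma$ a slice of constant $Z$, and let $\xi$ be the upper limit of $\xi_\Sigma$ as $Z\to\infty$. Combining \eqref{IIR}, \eqref{mono}, \eqref{xi} and \eqref{xi0} gives our main result.

\medskip
\noindent\emph{In every lattice flow the function $c(\tau)=\xi_\Sigma\V/\I(\tau)$ is nondecreasing towards the UV, where it equals $c_{UV}$. The central charges obey}
\begin{equation}\label{thm}
\xi\;c_{IR}\le n_1\cdots n_m\;c_{UV}\,,\qquad 0<\xi_0\le\xi\le1\,.
\end{equation}

If the metric is translation invariant, as for Q-lattices, then $\psi$ is constant and we recover \eqref{old}. In general \eqref{xi0} shows that the geometry near the boundary alone limits $c_{IR}/(n_1\cdots n_m)$, whatever happens deeper in the bulk. The proof used only the component of the NEC along the rays. It thus establishes for static lattices the conjecture of~\cite{CS} that a radial NEC is enough to produce a monotonic function, with the radial direction defined by the wavefront.

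\subsection{Two dimensions and the energy scale}\label{sec:2d}

For $m=1$ the first term of \eqref{dI} vanishes on the level sets of $N$. These are natural cutoff surfaces, since $N$ reduces to the energy scale $\sqrt f e^A$ used in~\cite{CLRT}. Suppose that $N$ has no critical points, and use it as the flow parameter. Then $u=1/(N|\nabla N|)$ and
\begin{equation}\label{d2}
\frac{d\I}{dN}=-\int_\Sigma\frac{\T_{\nu\nu}}{N|\nabla N|}\,d\Sigma\le0\,.
\end{equation}

To find the UV value we pass to the optical metric, using $H\,d\Sigma=(\tilde H+\partial_{\tilde\nu}\ln N)\,d\tilde\Sigma$. This gives
\[
\I=\frac1N\int_\Sigma\tilde H\,d\tilde\Sigma+\int_\Sigma\big|d(1/N)\big|_{\tilde g}\,d\tilde\Sigma\,.
\]
The first integral tends to zero, by the Gauss-Bonnet theorem on the thin annulus between $\Sigma$ and the boundary. The second tends to $\V/L_{UV}$ by (UV). Integrating \eqref{d2} and using \eqref{IIR}, we obtain the sum rule
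\begin{equation}
\frac{n_1}{c_{IR}}-\frac1{c_{UV}}=\frac1\V\int d^2x\,\sqrt g\;\frac{\T_{\nu\nu}}{N}\ \ge0\,.
\end{equation}
Thus, \emph{for $d=2$ and $N$ without critical points, $\V/\I$ is a monotonic function of the energy scale that runs from $c_{IR}/n_1$ to $c_{UV}$.} No angular factor is needed.

\subsection{The index of refraction}

We saw in Section~\ref{sec:hom} that $\dot f\ge0$ for homogeneous flows with any matter. On a lattice there is no single function $f$, but we can still compare the two ends. The required causality statement is a version of the theorem of Gao and Wald~\cite{GW}. In our static setting it has a short proof that needs no genericity assumption.

Unroll the torus, and suppose that two boundary points $x$ and $x'$ are at optical distance less than $|x-x'|$. The same is then true for an open set of $x'$. The doubled space is complete, so there is a shortest ray from $x$ to each such $x'$. By the reflection argument above, it meets the boundary only at its ends, and does so transversally. Its affine parameter therefore covers the whole real line.

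Let $R^m$ be the area per unit solid angle of the light cone from $x$ along this ray. The function $R$ is positive and concave on the real line, so it is constant. The optical area $(R/N)^m$ then vanishes at $x'$. This means that $x'$ is a critical value of the $C^1$ map from initial directions to endpoints. By Sard's theorem such values cannot fill an open set. We conclude that no path through the bulk is shorter than the straight line on the boundary.

Now let $e$ be a lattice vector. Join $x$ to $x+je$ by descending to large $Z$, crossing $j$ cells and returning. Sending $j\to\infty$ and then $Z\to\infty$ gives $|e|^2\le G_{ij}e^ie^j$. Lattice directions are dense, so \emph{every lattice flow has $n_i\ge1$ for all $i$}.

\subsection{Superpotentials at finite density}\label{sec:super}

We return to the homogeneous flows of Section~\ref{sec:hom}, and assume that $\hat q=q(\infty)$ is finite, as in \eqref{qEMD}. The superpotential $W_A$ is proportional to $q$. It is the radial growth of $q$, caused by the gauge field, that spoils the monotonicity of $W+\frac1dW_A$. This suggests replacing $q$ by its boundary value,
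\begin{equation}
\hat h=\frac{\hat q\,e^{-dA}}{\sqrt f}\,,\qquad\hat W_A=-2m\hat h\,.
\end{equation}
Then $\hat h\ge h\ge0$ and $d\hat h/dr=-\hat h(d\dot A+h)$. In EMD theories,
\begin{equation}\label{What}
\hat W_A=W_A-2m\kappa^2\rho\,(\mu-A_t)\,\frac{e^{-dA}}{\sqrt f}\,.
\end{equation}
Using $\ddot A=h\dot A-\N_1$ we find
\begin{align}
\frac{d}{dr}\Big(\dot A+\frac{\hat h}{d}\Big)&=-\N_1-(\hat h-h)\dot A-\frac{h\hat h}{d}\le0\,,\\
\frac{d}{dr}\Big(\dot A^2+\frac2d\dot A\hat h\Big)&=-2\Big(\dot A+\frac{\hat h}{d}\Big)\N_1-2(\hat h-h)\dot A^2\le0\,.
\end{align}
Therefore \emph{the two quantities}
\begin{equation}\label{cstar}
W+\frac1d\hat W_A\qquad\text{\emph{and}}\qquad
c_*=\left[\frac{1}{4m^2}\Big(W^2+\frac2d\,W\hat W_A\Big)\right]^{-m/2}
\end{equation}
\emph{are nondecreasing towards the UV along every such flow, and in particular in EMD theories at any temperature and density.} At $\rho=0$ the first is exactly the combination of~\cite{CLRT}. The second tends to $c_{UV}$, and for relativistic flows it is the usual c-function $\dot A^{-m}$. Unlike $a$, neither depends on the normalization of $t$.

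Next we ask whether one could do better. Choose any smooth, bounded, nondecreasing functions $a(R)>0$ and $q(R)\ge0$, and integrate \eqref{fR} from $f(1)=1$. The result is a flow obeying the NEC. A final rescaling of $t$ sets $f(\infty)=1$ without changing $\dot A$, $h$, $\hat h$ or $\N_i$. In this way any values $\dot A,h>0$ and $\N_1,\N_2\ge0$ occur at some point of some flow.

Suppose that a $C^1$ function $F(\dot A,h)$ is nondecreasing along all flows. With subscripts denoting its partial derivatives, we need
\[
F_1\,(h\dot A-\N_1)+F_2\,\big(\N_2-h(d\dot A+h)\big)\ge0\qquad\text{for all }\N_1,\N_2\ge0\,.
\]
Taking the $\N_i$ large gives $F_1\le0$ and $F_2\ge0$. Setting $\N_i=0$ then forces $F_1=F_2=0$. The same applies to $-F$. Hence \emph{no nonconstant function of $W$ and $W_A$ alone is monotonic as a consequence of the NEC}. This extends the observation of~\cite{LZ} that the effective radius need not be monotonic in Lifshitz flows. It also shows that an extra input such as $\hat q$ is unavoidable.

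Finally, let $F(\dot A,h,\hat h)$ be continuous and nondecreasing along all flows, with $F(1/L,0,0)=L^m$. Prescribe its three arguments at $R=f=1$. Take $a$ constant, and let $q$ rise from $h$ to $\hat h$ in the interval $1\le R\le1+\varepsilon$. Before rescaling $t$, \eqref{fR} gives
\[
\frac1{L_{UV}^2}=\frac{f(\infty)}{a^2}=\dot A^2+\frac2d\,\dot A\hat h-O(\varepsilon)\,.
\]
Monotonicity requires $F\le L_{UV}^m$, and letting $\varepsilon\to0$ gives $F\le c_*$. Thus \emph{$c_*$ is the largest c-function that can be built from $W$, $W_A$ and $\hat W_A$}.

\subsection{Entanglement entropy}\label{sec:EE}

In the background \eqref{hommetric}, consider a strip whose edges are separated by $\ell$ in space and $t$ in time. Up to a constant factor, its entropy per unit transverse volume is the extremal area~\cite{HRT}
\[
S(\ell,t)=\int R^{m-1}\sqrt{dr^2+R^2(dx^2-f\,dt^2)}\,.
\]
The momenta $p=\partial_\ell S$ and $p_t=\partial_tS$ are conserved along the surface. Using \eqref{fR},
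\begin{equation}\label{lt}
\ell=2p\int\frac{dR}{R^2}\frac{a}{\sqrt\Delta}\,,\qquad
t=-2p_t\int\frac{dR}{R^2}\frac{a}{f\sqrt\Delta}\,,\qquad
\Delta=f\,(R^{2m}-p^2)+p_t^2\,,
\end{equation}
where the integrals run from the turning point $\Delta=0$ to the boundary. For $p_t=0$ the turning point is $R_p=p^{1/m}$. Define the average
\[
\overline X=\frac1{I_m}\int_0^1\frac{y^m\,dy}{\sqrt{1-y^{2m}}}\;X(R_p/y)\,,
\]
with $I_m$ chosen so that $\overline1=1$. For small $p_t$,
\begin{equation}\label{small}
\ell=\frac{2I_m}{R_p}\,\overline{af^{-1/2}}+O(p_t^2)\,,\qquad
t=-\frac{2I_m\,p_t}{p\,R_p}\,\overline{af^{-3/2}}+O(p_t^3)\,.
\end{equation}

On any smooth branch of connected surfaces we can now evaluate, at $t=0$, the entropic c-function of~\cite{MS,CD} and a velocity that measures the response to a small boost:
\begin{equation}
c_d(\ell)\equiv\frac{\ell^m\partial_\ell S}{(2I_m)^m}=\Big(\overline{af^{-1/2}}\Big)^m,\qquad
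v(\ell)^2\equiv-\frac{\ell\,\partial_t^2S}{\partial_\ell S}=\frac{\overline{af^{-1/2}}}{\overline{af^{-3/2}}}\le1\,.
\end{equation}
Lorentz invariance would give $v=1$. H\"older's inequality gives $\big(\overline{af^{-1/2}}\big)^3\le\overline a^{\,2}\;\overline{af^{-3/2}}$, and $\overline a\le L_{UV}$. Hence, \emph{at every width,}
\begin{equation}\label{EEbound}
c_d(\ell)\,v(\ell)^m\le c_{UV}\,.
\end{equation}
This inequality involves only boundary quantities. The entropic c-function can exceed its UV value only if $v(\ell)$ drops by a corresponding amount.

To obtain a monotonic function, we separate the edges in Euclidean time, so that $p_t^2=-\omega^2$. For $R>R_p$ the function $f(R^{2m}-p^2)$ increases from zero to infinity. Each real $\omega$ therefore labels one surface, of spatial width $\ell(p,\omega)$. We integrate \eqref{lt} over $\omega$ at fixed $p$. The integrand is positive, so we may integrate over $\omega$ first, and $\int d\omega/\sqrt\Delta=\pi$ whatever the value of $f$. This leaves $\int\ell\,d\omega=2\pi p\int_{R_p}^\infty a\,dR/R^2$, or
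\begin{equation}\label{cE}
c_E(p)\equiv\left[\frac{p^{\frac1m-1}}{2\pi}\int_{-\infty}^\infty\ell(p,\omega)\,d\omega\right]^m
=\left[\int_0^1a(R_p/y)\,dy\right]^m.
\end{equation}
Since $a$ is nondecreasing, \emph{$c_E$ is a nondecreasing function of $R_p$ along every flow of Section~\ref{sec:hom}.} It tends to $c_{UV}$ in the UV, and to $c_{IR}/n_1^m$ at an IR fixed point. Inverting \eqref{cE} gives $a(R_p)=(1-R_p\partial_{R_p})\,c_E^{1/m}$, an entropic formula for the thermal $a$-function. Note that \eqref{cE} uses all connected extremal surfaces. When several branches end on the same strip, it includes those that are not of least area.

\section{Examples}\label{sec:ex}

We illustrate the homogeneous results on three explicit geometries, setting $L_{UV}=1$. The last will be the starting point of Section~\ref{sec:break}.

\subsection{Black branes}

The Reissner-Nordstr\"om brane in $d=3$ has $a=1$ and
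\[
f=1-\frac{R_h^3+\mu^2R_h/4}{R^3}+\frac{\mu^2R_h^2}{4R^4}\,,\qquad
\hat q=\frac32\Big(R_h^3+\frac{\mu^2R_h}{4}\Big).
\]
This is the solution for which $W+\frac13W_A$ is not monotonic~\cite{CLRT}. From \eqref{cstar},
\begin{equation}
c_*=\Big(f+\frac{2\hat q}{3R^3}\Big)^{-1}=\Big(1+\frac{\mu^2R_h^2}{4R^4}\Big)^{-1}.
\end{equation}
It is constant for the neutral brane and strictly monotonic for $\mu\ne0$. The thermal $a$-function is constant in both cases, so it does not detect the flow driven by the chemical potential.

For the BTZ black hole, $S=\ln[\sinh\pi T(\ell+t)\,\sinh\pi T(\ell-t)]+\text{const}$. With $X=\pi T\ell$ we find
\[
c_d=X\coth X\,,\qquad v^2=\frac{X}{\sinh X\cosh X}\,,\qquad (c_d\,v)^2=\frac{X^3\cosh X}{\sinh^3X}\,.
\]
Although $c_d$ grows without limit, the product obeys \eqref{EEbound}, and it saturates the bound through order $X^2$.

\subsection{A domain wall that saturates the bound}

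For $0<\eta<1$, take
\begin{equation}\label{wall}
ds^2=\frac1{z^2}\Big(-f\,dt^2+\frac{dz^2}{f}+d\vec x^{\,2}\Big),\qquad f=1-\frac{\eta\,z^d}{1+z^d}\,.
\end{equation}
Here $R=1/z$, $a=1$ and $q=\frac{d\eta}{2}(1+z^d)^{-2}$. The radial NEC is saturated, while the tangential one holds strictly. The IR is AdS with $L_{IR}=n_i=(1-\eta)^{-1/2}$. Thus $c_{IR}>c_{UV}$, and \eqref{old} is an equality. So is \eqref{EEbound} in the limit $\ell\to\infty$, which shows that the power of $v$ there cannot be reduced.

\section{The Breakdown of the Homogeneous Bound}\label{sec:break}

One might suspect that the factor $\xi$ is an artifact of using wavefronts. We now show that for $d\ge3$ it is not. We ripple the wall \eqref{wall} along one direction $x$, in such a way that the NEC continues to hold exactly:
\begin{equation}
ds^2=\frac1{z^2}\Big(-fe^{2\bar\beta}dt^2+\frac{e^{2\bar\zeta}}{f}dz^2+e^{2\bar\alpha}dx^2+d\vec y^{\,2}\Big),
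\end{equation}
where
\begin{align*}
\bar\alpha&=\epsilon\,\alpha\cos kx\,,\\
\bar\beta&=\epsilon\,\beta\cos kx-\epsilon^2\zeta_2\cos2kx\,,\\
\bar\zeta&=\epsilon\,\zeta\cos kx+\epsilon^2(\zeta_2\cos2kx+\zeta_0)\,.
\end{align*}
The unbarred functions depend only on $z$, and primes now denote $\partial_z$. In an orthonormal frame the only off-diagonal component of $\T$ is $\T_{zx}$. To linear order in the barred functions,
\begin{align}
\T_{zx}&=-z^2\sqrt f\;\partial_x\Big[\bar\beta'+j\bar\beta+\Big(\frac mz-j\Big)\bar\zeta\Big],\qquad j\equiv\frac{f'}{2f}\le0\,,\label{Tzx}\\
\T_{zz}&=z^2\partial_x^2(\bar\beta-\bar\zeta)-f\left[mz(\bar\beta+\bar\zeta)'+z^2\bar\alpha''\right].\label{Tzz}
\end{align}
Both are derived in Appendix~\ref{app}.

\paragraph{First order.}
Let $b\ge0$ be a smooth nonzero function supported in $[1,2]$. For $0<z_0<1/2$, set
\begin{equation}\label{beta}
\beta(z)=b(z)-b(z/z_0)\,,\qquad\zeta=-\frac{\beta'+j\beta}{m/z-j}\,,
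\end{equation}
so that \eqref{Tzx} vanishes at order $\epsilon$. Write $\chi=\beta+\zeta$ and $\delta=\beta-\zeta$. Then \eqref{Tzz} vanishes at this order if
\begin{equation}
\alpha'=w\equiv k^2w_1+w_0\,,\qquad w_1=\int_z^\infty\frac{\delta}{f}\,dz\,,\qquad w_0=m\int_z^\infty\frac{\chi'}{z}\,dz\,.
\end{equation}
We take $\alpha=0$ for $z>2$. We fix the wavenumber by $k^2=-w_0(0)/w_1(0)$, which makes $\alpha$ constant for $z<z_0$. A constant $\alpha$ only relabels $x$, so outside the interval $J=[z_0,2]$ the geometry has not yet changed. At $\eta=0$ we have $\zeta=-z\beta'/m$, and integration by parts gives $w_1(0)=\frac{m-1}{m}\int\beta\,dz$ and $w_0(0)=(m-1)\int\beta z^{-2}dz$. For the choice \eqref{beta},
\begin{equation}\label{kPsi}
\Psi\equiv w_1(0)=\frac{m-1}{m}(1-z_0)\int b\,dz\,,\qquad
k^2=\frac{m}{z_0}\,\frac{\int b\,z^{-2}dz}{\int b\,dz}\,.
\end{equation}
For $m\ge2$ both are positive, and by continuity they remain so at small $\eta$.

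\paragraph{Second order.}
The first order fields contribute $\epsilon^2(t_0+t_2\cos2kx)$ to $\T_{zz}$, where $t_0(z)$ and $t_2(z)$ are smooth and supported in $J$. Choose a smooth $\varpi(z)\ge0$ of compact support in $(0,\infty)$ that is strictly positive on $J$. Define
\[
\zeta_2=-\frac{t_2}{8k^2z^2}\,,\qquad mzf\,\zeta_0'=t_0-\varpi\,,\qquad\zeta_0(0)=0\,.
\]
By \eqref{Tzz}, $\T_{zz}=\epsilon^2\varpi+O(\epsilon^3)$.

On $J$ the tangential components of $\T$ stay bounded away from zero, because they are positive in the background. Also $\T_{zx}^2=O(\epsilon^4)$ is negligible compared with $\T_{zz}\T_{xx}$. So $\T$ is positive definite on $J$ for small $\epsilon$. Outside $J$ the metric is homogeneous, with $\T_{zz}=\epsilon^2\varpi\,e^{-2\epsilon^2\zeta_0}\ge0$ exactly. Its tangential components are positive on the support of $\varpi$ for small $\epsilon$, and elsewhere they are constant multiples of their background values. The NEC therefore holds everywhere. Conditions (UV) and (IR) are inherited from \eqref{wall}, so we have a lattice flow.

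\paragraph{The central charges.}
On slices of constant $z$, $\I$ equals $\V$ near the boundary and \eqref{IIR} in the IR. Integrating \eqref{dI} between the two gives, as shown in Appendix~\ref{app},
\begin{equation}\label{deficit}
\frac{n_1\cdots n_m\,c_{UV}}{c_{IR}}=1-\epsilon^2\left[\frac Q2-\int\frac{\varpi}{zf}\,dz\right]+O(\epsilon^3)\,.
\end{equation}
The number $Q$ is independent of $\varpi$ and continuous in $\eta$, and
\begin{equation}\label{Qres}
Q\big|_{\eta=0}=\frac d2\,k^2\Psi^2+O(1)\qquad\text{as }z_0\to0\,.
\end{equation}

We can also compute the angle of incidence. A front sent from the IR stays planar until it reaches $J$, and for small $\epsilon$ it forms no caustics. By Fermat's principle its first order delay is the variation of $\int e^{\bar\zeta-\bar\beta}dz/f$, so $\psi=\text{const}-\epsilon\Psi\cos kx+O(\epsilon^2)$. For any power $\gamma\ge0$,
\begin{equation}\label{cosg}
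\langle\cos^\gamma\vartheta\rangle=1-\frac{\gamma}{4}\,\epsilon^2k^2\Psi^2+O(\epsilon^3)\,.
\end{equation}

Now fix $\gamma<d$. By \eqref{kPsi}, $k^2\Psi^2$ grows like $1/z_0$. We can therefore choose $z_0$ so that $Q>\frac\gamma2k^2\Psi^2$ at $\eta=0$. We then choose $\eta>0$ small enough to preserve this, then $\varpi$ small, and finally $\epsilon$ small. Comparing \eqref{deficit} with \eqref{cosg}, we conclude that \emph{for every $d\ge3$ and every $0\le\gamma<d$ there is a lattice flow with}
\begin{equation}
\langle\cos^\gamma\vartheta\rangle\;c_{IR}>n_1\cdots n_m\;c_{UV}\,.
\end{equation}

The case $\gamma=0$ contradicts \eqref{old}, and the general case shows that the power in \eqref{main} is optimal. For small $\epsilon$ these geometries have no critical points of $N$, so the result of Section~\ref{sec:2d} is special to two dimensions. This agrees with \eqref{kPsi}, where the delay $\Psi$ vanishes for $m=1$.

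\section{Summary and Conclusions}\label{sec:sum}

We have asked what the NEC implies for static holographic RG flows without Lorentz or translation invariance. Our results are the following.

\begin{enumerate}
\item Every lattice flow has a monotonic c-function defined on wavefronts, and obeys $\langle\cos^d\vartheta\rangle\,c_{IR}\le n_1\cdots n_{d-1}\,c_{UV}$ with all $n_i\ge1$. The angular factor has a positive lower bound fixed by the geometry near the boundary.
\item For $d\ge3$ this factor cannot be removed, and its power cannot be lowered. For $d=2$ it can be removed whenever $g_{tt}$ has no critical points.
\item The combination $W+\frac1d\hat W_A$, with $\hat W_A$ given by \eqref{What}, is monotonic in EMD theories at any density and reduces to the function of~\cite{CLRT} at zero density. The largest c-function of the same variables is $c_*$. The NEC makes no nonconstant function of $W$ and $W_A$ alone monotonic.
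\item For homogeneous, isotropic flows the entropy of strips obeys $c_d(\ell)v(\ell)^{d-1}\le c_{UV}$ at all widths. Strips tilted in Euclidean time define a monotonic function $c_E$, from which the thermal $a$-function can be recovered.
\end{enumerate}

All of these are statements about classical Einstein gravity, and we have not derived them in field theory. The bound \eqref{EEbound} refers only to entanglement entropy, so it would be a natural one to test there. The geometries of Section~\ref{sec:break} obey the NEC, but we have not obtained them from a matter Lagrangian. It remains possible that particular theories satisfy \eqref{old} on every lattice. We also do not know whether the assumption on $g_{tt}$ can be dropped in $d=2$.

\appendix
\section{The rippled domain wall}\label{app}

The metric of Section~\ref{sec:break} is a warped product over the $(z,x)$ plane. Its warp factors $h_i$ are $N$ and $m-1$ copies of $1/z$. The mixed Ricci component is $-\sum_i\nabla_z\nabla_xh_i/h_i$, and linearizing it gives \eqref{Tzx}. For the slices of constant $z$, with $\tau=-z$,
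\[
u=\frac{e^{\bar\zeta-\bar\beta}}{f}\,,\qquad
\Theta=z\,e^{-\bar\beta-\bar\zeta}\Big(1-\frac{z\bar\alpha'}{m}\Big),\qquad
|\sigma|^2=\frac{m-1}{m}\,fe^{-2\bar\zeta}z^2\bar\alpha'^2\,.
\]
Substituting in \eqref{dTheta} and linearizing gives \eqref{Tzz}.

In \eqref{dI}, the gradient and shear terms are quadratic in the first order fields, and $\T_{zz}$ is of order $\epsilon^2$. We may therefore use the background measure $\Theta^{m-1}d\Sigma=d^mx/z$. Averaging over $x$ gives \eqref{deficit}, with
\begin{equation}
Q=\int_0^\infty z\left[\frac{k^2\delta}{f}\Big((m-1)Y+2\beta\Big)-\frac{m-1}{m}\,w^2\right]dz\,,\qquad Y\equiv\chi+\frac{zw}{m}\,.
\end{equation}
The integrand is supported in $J$ and depends continuously on $\eta$.

At $\eta=0$ the equation for $w$ reads $zk^2\delta=w-mY'$. Hence $\int zk^2\delta\,Y=\int wY=\int(w\chi+zw^2/m)$. The terms in $w^2$ cancel, and
\[
Q=2k^2\int z\,\delta\beta+(m-1)k^2\int\chi w_1+(m-1)\int\chi w_0\,.
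\]
Let $B(z)=\int_z^\infty\beta$. Then $\delta=\beta+z\beta'/m=-w_1'$, $\chi=2\beta-\delta$ and $w_1=[(m-1)B-z\beta]/m$. Integrating by parts,
\[
\int z\,\delta\beta=\frac{m-1}{m}\int z\beta^2\,,\qquad
\int\chi w_1=\frac{m+1}{2(m-1)}\,\Psi^2-\frac2m\int z\beta^2\,.
\]
The terms in $\int z\beta^2$ cancel as well, leaving
\begin{equation}
Q\big|_{\eta=0}=\frac d2\,k^2\Psi^2+(m-1)\int\chi w_0\,dz\,.
\end{equation}
For the profile \eqref{beta}, $\chi$ is bounded uniformly in $z_0$ and supported in $[z_0,2z_0]\cup[1,2]$. On these two intervals $w_0$ is $O(1/z_0)$ and $O(1)$ respectively. The last integral therefore stays bounded as $z_0\to0$, which proves \eqref{Qres}.

\end{document}
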